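\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\VV{\mathbb{V}}
\newcommand\calA{\mathcal{A}}
\newcommand\calB{\mathcal{B}}
\newcommand\calK{\mathcal{K}}
\newcommand\calT{\mathcal{T}}
\newcommand\Ah{\widehat{\mathcal{A}}}
\newcommand\bT{\mathbf{T}}
\newcommand\grt{\mathfrak{t}}
\newcommand\grg{\mathfrak{g}}
\newcommand\Mbar{\overline{M}}
\newcommand\dd{\mathrm{d}}
\newcommand\sfb{\mathsf{b}}
\newcommand\sfh{\mathsf{h}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\ch{\operatorname{ch}}
\newcommand\ev{\operatorname{ev}}
\newcommand\Hdg{\operatorname{Hdg}}
\newcommand\hgt{\operatorname{ht}}

\begin{document}

\title{Gromov--Witten theory of the Springer resolution in all genera}
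\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman, Maulik and Okounkov computed quantum multiplication by divisors on the cotangent bundle of a flag variety. We extend their theorem to all genera and all insertions, in every Lie type. The genus $g$, $n$-point Gromov--Witten class is Weyl group invariant, and it becomes a polynomial in the K\"ahler parameters after multiplication by the $(2g-2+n)$-th power of the Weyl denominator. This exponent is optimal. For $n\ge1$, restrictions of this polynomial give the Gromov--Witten classes of all $T^*(G/P)$, and its value at $q=1$ is given in closed form by the Euler class of the Hitchin base.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to describe how the equivariant Gromov--Witten invariants of the Springer resolution depend on the degree, in every genus. The answer turns out to contain the theory of the cotangent bundles of all partial flag varieties.

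\subsection{The Springer resolution}
Let $G$ be a simply connected complex semisimple group with maximal torus $T$, Weyl group $W$ and flag variety $\calB$. Write $R_+$ for the positive roots, $\alpha_1,\dots,\alpha_r$ for the simple roots and $\omega_1,\dots,\omega_r$ for the fundamental weights. The torus $\bT=T\times\CC^*$ acts on
$$X=T^*\calB,$$
the second factor scaling the fibers. The equivariant parameters are $(a,t)\in\grt\oplus\CC$.

A weight $\lambda$ gives a divisor class $D_\lambda$, and $x_\lambda$ denotes cup product with it. The group $H_2(X,\mathbb Z)$ is the coroot lattice, so the monomials $q^\beta$ are functions on the dual torus $T^\vee$. We put
$$
q_i=q^{\alpha_i^\vee},\qquad u_\alpha=\frac{q^{\alpha^\vee}}{1-q^{\alpha^\vee}},\qquad
\delta=\prod_{\alpha\in R_+}\bigl(1-q^{\alpha^\vee}\bigr),
$$
and call the hypersurfaces $q^{\alpha^\vee}=1$ the \emph{root subtori}.

\subsection{Quantum multiplication}
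The Weyl group acts on $H^*_\bT(X)$ by Steinberg correspondences. Braverman, Maulik and Okounkov \cite[Theorem 1.1]{BMO} proved that quantum multiplication by $D_\lambda$ is the operator
\begin{equation}\label{bmo}
M_\lambda=x_\lambda+t\sum_{\alpha\in R_+}(\lambda,\alpha^\vee)\,u_\alpha\,(s_\alpha-1).
\end{equation}
This concerns genus $0$ curves with three insertions, one of which is a divisor. In general, let
$$N=2g-2+n>0$$
and consider the \emph{Gromov--Witten class}
$$
\Omega_{g,n}(\gamma_1,\dots,\gamma_n)=\sum_\beta q^\beta\,
\mathrm{st}_*\Bigl(\prod_k\ev_k^*\gamma_k\cap[\Mbar_{g,n}(X,\beta)]^{\mathrm{vir}}\Bigr).
$$
Here $\mathrm{st}$ is the map to $\Mbar_{g,n}$ and the push-forward is defined by localization. The class lies in $H^*(\Mbar_{g,n})\otimes\CC(a,t)[[q]]$.

\subsection{Main result}

\begin{thm}\label{main}
Let $N=2g-2+n>0$.
\begin{enumerate}
\item The series $\delta^N\Omega_{g,n}$ is a polynomial in $q$. Its Newton polytope is contained in that of $\delta^N$.
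\item As a rational function on $T^\vee$, the class $\Omega_{g,n}$ is invariant under the simultaneous action of $W$ on $q$ and on the insertions.
\item The pole of $\Omega_{g,n}$ along each root subtorus has order exactly $N$.
\end{enumerate}
\end{thm}

In particular, each $\Omega_{g,n}$ is determined by finitely many degrees.

Formula \eqref{bmo} is contained in the case $(g,n)=(0,3)$. Indeed, by the divisor equation $\lambda\mapsto M_\lambda$ is a closed $1$-form. Part (1) then gives $M_\lambda=x_\lambda+\sum(\lambda,\alpha^\vee)u_\alpha L_\alpha$ with constant $L_\alpha$. Part (2) and the Hecke relation $s_ix_\lambda-x_{s_i\lambda}s_i=t(\lambda,\alpha_i^\vee)$ force $L_\alpha=t(s_\alpha-1)$. We use \eqref{bmo} as an input, so this is not a new proof of it.

\subsection{Partial flag varieties}
Let $I\subset\{1,\dots,r\}$ and let $P$ be the corresponding parabolic subgroup. Denote by $R_L^+$ the positive roots of its Levi subgroup $L$, by $\ell$ their number, by $W_L$ the Weyl group of $L$, and by $d_i\ge2$ ($i\in I$) the degrees of $W_L$.

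Let $\Omega^P_{g,n}$ be the Gromov--Witten class of $X_P=T^*(G/P)$, with the customary sign $(-1)^{(c_1(G/P),\beta)}$ attached to $q^\beta$. Its K\"ahler parameters are coordinates on
$$Z_P=\{q_i=1\text{ for all }i\in I\}\subset T^\vee .$$
Write $\delta=\delta_L\delta_P$, where $\delta_L$ collects the factors with $\alpha\in R_L^+$. Push-forward along $\calB\to G/P$ gives a surjection $\pi_P:H^*_\bT(X)\to H^*_\bT(X_P)$.

Let $\VV_d$ be the $K$-theory class on $\Mbar_{g,n}$ with fibers
$$R\Gamma\bigl(C,\ \omega_C^{\,d}((d-1)(p_1+\dots+p_n))\bigr).$$
Thus $\bigoplus_i\VV_{d_i}$ is the base of the parabolic Hitchin system for $[L,L]$, and $\VV_1=\EE-\mathcal O$, where $\EE$ is the Hodge bundle. Put $e_\nu(\VV)=\sum_k(-1)^kc_k(\VV)\,\nu^{\operatorname{rk}\VV-k}$ and
$$
\sfh^L_{g,n}=(-1)^{\ell(g-1+n)}\prod_{i\in I}\frac{e_{d_it}(\VV_{d_i})}{e_t(\VV_1)} .
$$
This is an invertible element of $H^*(\Mbar_{g,n})[t^{\pm1}]$.

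\begin{thm}\label{comparison}
For $n\ge1$ and every parabolic subgroup $P$,
$$
\delta^N\,\Omega_{g,n}(\gamma_1,\dots,\gamma_n)\Big|_{Z_P}
=\sfh^L_{g,n}\cdot\delta_P^N\,\Omega^P_{g,n}(\pi_P\gamma_1,\dots,\pi_P\gamma_n).
$$
\end{thm}

\subsection{The leading singularity}
For $P=G$ the variety $X_P$ is a point and $Z_P=\{1\}$, so Theorem \ref{comparison} is a closed formula. Comparing it with the case of general $P$, and using Theorem \ref{main}, we obtain the following.

\begin{cor}\label{flags}
For $n\ge1$, the series $\delta_P^N\,\Omega^P_{g,n}$ is a polynomial whose Newton polytope is contained in that of $\delta_P^N$. Its value at $q=1$ is
$$
\frac{\sfh^G_{g,n}}{\sfh^L_{g,n}}\ \prod_{k=1}^n\int_{G/P}\gamma_k .
$$
\end{cor}

For example, take $T^*\PP^2$, $(g,n)=(1,1)$, and the square of the hyperplane class as insertion. Here $\delta_P=(1-q)^2$ and the value at $q=1$ is $9t^2-3t\,c_1(\EE)$. The degree $d$ invariant therefore grows like $(-1)^{d-1}td/8$. This agrees with the reduced invariant $(-1)^{d-1}d/8$ computed in \cite{COT}.

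\subsection{What is not proved}
Theorem \ref{main} covers all stable $(g,n)$, but we prove Theorem \ref{comparison} only for $n\ge1$. For $n=0$ and general $P$, inserting the unit shows that $\delta_P^{2g-1}\Omega^P_{g,0}$ is a polynomial, whereas we expect the exponent $2g-2$. We do not treat Slodowy slices.

\subsection{Related work}
In genus $0$, Su \cite{Su} extended \eqref{bmo} to $T^*(G/P)$, and we use his theorem. Li, Su and Xiong \cite{LSX} showed that $W$ acts by automorphisms of the quantum ring, which is the three-point case of Theorem \ref{main}(2). Theorem \ref{comparison} is analogous to the Peterson--Woodward comparison of $G/B$ and $G/P$ in genus $0$ \cite{Wo}.

In higher genus, the reconstruction theorem of Givental and Teleman \cite{Gi,Te} expresses $\Omega_{g,n}$ through a formal solution of the quantum differential equation. That solution is built from eigenvectors by repeated integration, so the theorem alone gives neither rationality nor the poles. Pandharipande and Tseng \cite{PT} used reconstruction for $\operatorname{Hilb}(\CC^2)$ and proved rationality there; we follow their normalization of the solution by degree $0$ invariants. Genus $1$ formulas for Hilbert schemes and instanton moduli spaces are in \cite{IPT,TY}.

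Maulik \cite{Ma} found the degree dependence of the reduced invariants of $T^*\PP^1$ in all genera. For local models of simple flops, the dependence on $q$ and the symmetry $q\mapsto q^{-1}$ in higher genus are studied in \cite{ILLW,DS}. The passage from the quantum connection to Dunkl operators in Section \ref{limit-equation} is the device of Matsuo \cite{Mat} and Cherednik \cite{Ch}.

\subsection{Organization of the paper}
Sections \ref{connection} and \ref{cohft} contain the background on the quantum connection and on reconstruction. In Section \ref{rationality} we expand in powers of $t$ and prove rationality and Weyl symmetry. Section \ref{limit-equation} describes the solution near $Z_P$. Its relevant columns are regular there, and their pairing with the unit vanishes to a precise order. Section \ref{limit-classes} deduces the two theorems.

\section{The quantum connection}\label{connection}

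\subsection{Fixed points}
The $\bT$-fixed points of $X$ are indexed by $w\in W$. We have $D_\lambda|_w=w\lambda$, and the tangent weights at $w$ are $w\alpha$ and $t-w\alpha$ for $\alpha\in R_+$. Let $e_w$ be their product. The fixed points of $X_P$ are the cosets $c=wW_L$, with the same weights for $\alpha\notin R^+_L$.

The Euler classes of all these tangent spaces have invertible square roots in $\CC(a)[[t]]$. Let $K$ be the field obtained by adjoining these roots to $\CC(a,t)$. Then $H=H^*_\bT(X)\otimes K$ has the orthonormal basis $\epsilon_w=[w]/\sqrt{e_w}$.

The space $H$ is spanned by $H^*_{G\times\CC^*}(X)=\Sym(\grt^*)[t]$. A simple reflection acts by
\begin{equation}\label{action}
(s_i\gamma)|_w=\gamma|_{ws_i}+\frac{t}{w\alpha_i}\bigl(\gamma|_w-\gamma|_{ws_i}\bigr),
\end{equation}
see \cite[Sections 2 and 3]{BMO}. The action preserves the pairing, the unit and the graded space $\Sym(\grt^*)[t]$. At $t=0$ it permutes the fixed points. Hence, for each coset $c\in W/W_L$, the span $H_c$ of the $\epsilon_w$ with $w\in c$ is the regular representation of $W_L$.

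Let $\partial_\lambda q^\beta=(\lambda,\beta)q^\beta$. We regard \eqref{bmo} as a $1$-form $M$, and write $M_\zeta$ for its value on a vector field $\zeta$. The connection $\nabla=z\,\dd-M$ is flat, and the $M_\lambda$ are self-adjoint. The simultaneous action of $w\in W$ on $H$ and on $q$ takes $M_\lambda$ to $M_{w\lambda}$ plus a constant.

By a \emph{solution} we mean a vector-valued series $v=\sum_{k\ge0} v_k(q)z^k$ with $v_0\neq0$ such that
\begin{equation}\label{qde}
z\,\dd v=(M-m)\,v
\end{equation}
for a scalar $1$-form $m$ independent of $z$. Then $v_0$ is a joint eigenvector of the $M_\lambda$ with eigenvalue $m$. Adding a scalar form to $M$ does not change the solutions, so $W$ acts on them.

\subsection{Levi subgroups}\label{levi}
The adjoint of $\pi_P$ is
$$\iota_P(\gamma)=\gamma\prod_{\alpha\in R^+_L}(t-D_\alpha),$$
and $\pi_P\iota_P$ is the scalar $\chi=(-1)^\ell|W_L|$. By \eqref{action} and a dimension count, the image of $\iota_P$ is the subspace $H^-$ on which $W_L$ acts by the sign character. Consequently
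\begin{equation}\label{kernel}
\ker\pi_P=(H^-)^\perp=\sum_{i\in I}\ker(s_i-1).
\end{equation}
If $\lambda$ is $W_L$-invariant, then $M_\lambda$ restricts to $Z_P$. We use Su's theorem in the following form.

\begin{thm}[\cite{Su}]\label{su}
For $W_L$-invariant $\lambda$, the map $\iota_P$ intertwines quantum multiplication by $D_\lambda$ on $X_P$ with $M_\lambda|_{Z_P}$, up to the addition of a scalar function.
\end{thm}

\subsection{Local solutions}
In this subsection $a$ and $t$ are complex numbers with $a$ regular, and $q$ ranges over $\CC^r$.

\begin{lem}\label{local}
Let $\zeta=\sum\zeta_i\partial_{\omega_i}$ have holomorphic coefficients near a point $p\in\CC^r$, and suppose that $M_\zeta$ is holomorphic at $p$. Let $e$ be an eigenvector of $M_\zeta(p)$ with simple eigenvalue.

Then there is a solution $v$ with coefficients holomorphic near $p$ and $v_0(p)=e$. It can be chosen to depend holomorphically on $(a,t)$. On a connected open set near $p$, any solution whose $z^0$ term is proportional to $v_0$ is a multiple of $v$ by an element of $\CC[[z]]$.
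\end{lem}

\begin{proof}
Choose a covector $e^*$ with $e^*(e)=1$. Since the eigenvalue is simple, the equations
\begin{equation}\label{recursion}
z\,\zeta v=(M_\zeta-\theta_\zeta)\,v,\qquad e^*(v)=1
\end{equation}
determine a vector $v$ and a scalar $\theta_\zeta$ recursively in powers of $z$, with holomorphic coefficients.

Let $B_\lambda$ be $\nabla_\lambda v$ modulo $v$. Flatness gives
$$(\nabla_\zeta+\theta_\zeta)B_\lambda=zB_{[\zeta,\partial_\lambda]}.$$
At $z=0$ the operator on the left is invertible on the quotient by $v$. Looking at the lowest power of $z$ in $B$, we get $B=0$. So $z\,\dd v=(M-\theta)v$, where $\theta=e^*(Mv)$ is a closed form with logarithmic poles.

Along each polar divisor, the residue of $\theta$ is an eigenvalue of the residue of $M$, and so does not depend on $z$. Therefore $\theta-\theta|_{z=0}=z\,\dd\varphi$ with $\varphi$ holomorphic and $\varphi(p)=0$. The required solution is $e^\varphi v$.

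A second solution as in the statement has the same $m$. It vanishes modulo $v$ by the argument used for $B$, and \eqref{qde} shows that the ratio is constant.
\end{proof}

\subsection{The K\"ahler moduli space}
Let $\overline\calK\supset T^\vee$ be the smooth projective toric variety of the fan of Weyl chambers. It is covered by the $W$-translates of the chart $\CC^r$. Its torus-fixed points are the \emph{large radius points}.

Let $\calK$ be the complement in $\overline\calK$ of the closures of the root subtori, and let $\calA$ be its ring of regular functions. Let $\calA_m\subset\calA$ consist of the functions of order at least $-m$ at the point $q=1$. Here the order of a fraction is the order of vanishing of the numerator minus that of the denominator. Then
$$u_\alpha\in\calA_1,\qquad\calA_m\calA_{m'}\subset\calA_{m+m'},\qquad\partial_\lambda\calA_m\subset\calA_{m+1}.$$

\begin{lem}\label{poincare}
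Let $m\ge0$, and let $\theta$ be a closed $1$-form whose components $\theta_\lambda$ lie in $\calA_{m+1}$ and vanish at all large radius points. Then $\theta=\dd\varphi$ with $\varphi\in\calA_m$.
\end{lem}

\begin{proof}
The residue of $\theta$ along a toric divisor is constant, and it vanishes at a large radius point. So $\theta$ is regular on $\calK$.

Since $\overline\calK$ is simply connected, $H_1(\calK)$ is generated by small loops around the root subtori. Each root subtorus is a $W$-translate of some $\{q_i=1\}$. The closure of the $q_i$-axis is a $\PP^1$ which leaves $\calK$ only at $q_i=1$. The loop around $\{q_i=1\}$ is contractible in the resulting affine line. Hence $H_1(\calK)=0$, and $\theta$ has a primitive $\varphi$. It has moderate growth, so it lies in $\calA$.

If $\varphi$ has negative order at $q=1$, then $\sum_i\log q_i\cdot\partial_{\omega_i}\varphi$ has the same order, by Euler's identity. This gives $\varphi\in\calA_m$.
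\end{proof}

\section{Preliminaries on cohomological field theories}\label{cohft}

We recall standard material from \cite{Gi,Te,PPZ}; see also \cite[Section 3.2]{Ja} and \cite{PT}. Our cohomological field theories (CohFTs) are not required to have a unit.

\subsection{The Givental action}
Let $(H',\eta')$ and $(H,\eta)$ be spaces with nondegenerate symmetric forms. An invertible power series $\Psi(z):H'\to H$ is \emph{symplectic} if $\Psi^*(-z)\Psi(z)=1$. It takes a CohFT $\Omega'$ on $H'$ to a CohFT $\Psi\cdot\Omega'$ on $H$, given by a sum over stable graphs. One places $\Omega'$ at the vertices, $\Psi^{-1}(\psi)\gamma_k$ on the legs, and
$$
\frac{\eta'^{-1}-\bigl(\Psi^{-1}(\psi)\otimes\Psi^{-1}(\psi')\bigr)\eta^{-1}}{\psi+\psi'}
$$
on the edges. This operation respects composition and direct sums. It also commutes with the rescaling $\Omega_{g,n}\mapsto c^N\Omega_{g,n}$, because $2g-2+n$ is additive over the vertices of a graph.

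To a series $f(z)=f(0)\exp(-\sum_{m\ge1}c_mz^m)$ with $f(0)\ne0$ we attach the rank one CohFT
$$\Theta(f)_{g,n}=f(0)^{-N}\exp\Bigl(\sum_{m\ge1} c_m\kappa_m\Bigr).$$
For $h(z)=\exp(\sum_{k\ge1} c_kz^{2k-1})$ put
$$\Hdg(h)=\exp\Bigl(\sum_{k\ge1}\frac{(2k)!}{B_{2k}}\,c_k\ch_{2k-1}(\EE)\Bigr),$$
where the $B_{2k}$ are the Bernoulli numbers. Mumford's formula \cite{Mu} and the additivity of the $\kappa$-classes on boundary strata give
\begin{equation}\label{scalar}
(h\Psi)\cdot\bigoplus_w\Theta(ff_w/h)=\Hdg(h)\,\Theta(f)\,\Bigl(\Psi\cdot\bigoplus_w\Theta(f_w)\Bigr).
\end{equation}
The basic example is
\begin{equation}\label{gamma}
\Gamma_\nu(z)=\exp\Bigl(-\sum_{k\ge1}\frac{B_{2k}}{2k(2k-1)}\Bigl(\frac z\nu\Bigr)^{2k-1}\Bigr),
\qquad \Hdg(\Gamma_\nu)=\nu^{1-g}e_\nu(\VV_1).
\end{equation}
We also use that $\ch_{2k-1}(\EE)\ne0$ on $\Mbar_{k,1}$, see \cite{Fa}.

\subsection{Reconstruction}

\begin{thm}[Givental, Teleman]\label{GT}
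For each $w\in W$ there is a unique solution $\Psi_w\in H[[q,z]]$ with
$$\Psi_w|_{q=0}=\epsilon_w\prod_\nu\Gamma_\nu(z),$$
where $\nu$ runs over the tangent weights at $w$. The matrix $\Psi$ with these columns is symplectic, and
\begin{equation}\label{graph}
\Omega=\Psi\cdot\bigoplus_w\Theta(f_w),\qquad f_w(z)=\bigl(\Psi_w(-z),1\bigr).
\end{equation}
The same holds for $X_P$, with columns $\Psi^P_c$ and series $f^P_c$.
\end{thm}

Formula \eqref{graph} is Teleman's classification. The differential equation comes from the divisor equation, and the initial value from Mumford's formula in degree $0$. Permuting the columns or changing their signs does not affect \eqref{graph}.

\begin{lem}\label{face}
On the face $\{q_j=0\text{ for }j\notin I\}$ of $\CC^r$, the matrix $\Psi$ is block diagonal in the basis $\epsilon_w$, with blocks indexed by $c=wW_L$. The block $c$ is the matrix $\Psi$ for the group $[L,L]$ at the parameter $w^{-1}a$, multiplied by the product of the $\Gamma_\nu$ over the weights $\nu$ of $T_cX_P$.
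\end{lem}

\begin{proof}
On the face, \eqref{bmo} preserves $H_c$ and agrees there, up to a scalar, with the operator for $[L,L]$. The weights of $T_wX$ are those of $T_cX_P$ together with those of the Springer resolution of $[L,L]$. The claim follows from the uniqueness of a formal solution with given value at $q=0$.
\end{proof}

\section{Rationality and Weyl symmetry}\label{rationality}

\subsection{Expansion in powers of $t$}
Let $\Ah$ be the ring of formal series
$$\sum_{k,j\ge0}t^kz^jF_{kj},\qquad F_{kj}\in\CC(a)\otimes\calA_{k+j}.$$
It is stable under $W$ and under $z\partial_\lambda$. It contains the matrix entries of the $M_\lambda$ in the basis $\epsilon_w$.

\begin{prop}\label{adic}
The entries of $\Psi$ lie in $\Ah$, and $\Psi_w=\epsilon_w$ at $t=0$.
\end{prop}

\begin{proof}
We repeat the proof of Lemma \ref{local} over $\Ah$, with $\zeta=\partial_\rho$, where $\rho=\sum\omega_i$, and $e^*=(\,\cdot\,,\epsilon_w)$. Modulo $t$, the operator $M_\rho$ is diagonal with the distinct eigenvalues $w'\rho$, $w'\in W$. So, by induction on $k+j$, the equations \eqref{recursion} have a unique solution over $\Ah$ with $v\equiv\epsilon_w$ modulo $(t,z)$. It equals $\epsilon_w$ at $t=0$ and at $q=0$. As before, $z\,\dd v=(M-\theta)v$ with $\theta$ closed, and now $\theta_\lambda\in\Ah$.

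At a large radius point $\partial_\lambda v$ vanishes. So $\theta_\lambda$ is an eigenvalue of $M_\lambda$ there, and does not depend on $z$. Apply Lemma \ref{poincare} to each coefficient of $\theta-\theta|_{z=0}$. We get
$$\theta-\theta|_{z=0}=z\,\dd\varphi,\qquad\varphi\in\Ah,$$
where $\varphi$ vanishes at $q=0$ and at $t=0$. By uniqueness, $\Psi_w=e^\varphi v\prod_\nu\Gamma_\nu$. At $t=0$ the weights come in opposite pairs, so $\prod\Gamma_\nu=1$.
\end{proof}

\begin{cor}\label{regular}
Let $\gamma_1,\dots,\gamma_n\in H^*_\bT(X)$.
\begin{enumerate}
\item The coefficient of $t^k$ in the $H^{2j}(\Mbar_{g,n})$-component of $\Omega_{g,n}(\gamma_1,\dots,\gamma_n)$ has entries in $\CC(a)\otimes\calA_{k+j}$.
\item $\Omega_{g,n}(\gamma_1,\dots,\gamma_n)\in H^*(\Mbar_{g,n})\otimes\CC(a,t)\otimes\calA$.
\end{enumerate}
\end{cor}

\begin{proof}
The $f_w$ are units of $\Ah$. In \eqref{graph}, the degree of a term on $\Mbar_{g,n}$ is the total power of $z$ taken from $\Psi$ and the $f_w$. This gives (1).

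For (2) we may take the $\gamma_k$ homogeneous. The Springer map induces a proper map $\Mbar_{g,n}(X,\beta)\to\grg^*$. So the coefficient of $q^\beta$, multiplied by the Euler class of $\grg^*$, is a polynomial in $(a,t)$. Its degree is bounded independently of $\beta$, because $c_1(X)=0$.

Each component of $\Omega_{g,n}$ is therefore a finite sum $\sum c_i(a,t)F_i(q)$ with $F_i\in\CC[[q]]$ and with the $c_i$ linearly independent over $\CC$. Consider the functionals that take a coefficient of $t^k$ and evaluate it at a general $a$. They span the dual of the span of the $c_i$. By (1), every $F_i$ lies in $\calA$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(2)}
Let $s=s_i$ act on $H$ and on $q$. The vector $s\Psi_{ws}$ is a solution over $\Ah$, and it equals $\pm\epsilon_w$ at $t=0$. By the uniqueness of $v$ in the proof of Proposition \ref{adic}, it equals $\Xi_w\Psi_w$ for a scalar $\Xi_w$. Both vectors satisfy \eqref{qde}, so $\Xi_w$ does not depend on $q$. The symplectic condition gives
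$$\Xi_w=\pm\exp\Bigl(\sum_{k\ge1}c_{k,w}z^{2k-1}\Bigr),\qquad c_{k,w}\in t\,\CC(a)[[t]].$$
Since $s$ fixes the unit, the transformed theory $\Omega^s$ is given by \eqref{graph} with $\Psi_w$ replaced by $\Xi_w\Psi_w$. It suffices to show that all $c_{k,w}$ vanish. These constants can be computed on the $q_i$-axis, so by Lemma \ref{face} we may assume $G=SL_2$.

Suppose that $k$ is minimal with some $c_{k,w}\ne0$. At $q=0$ both theories are sums of rank one theories. By \eqref{scalar}, the component of $(\Omega^s-\Omega)_{k,1}(\gamma)|_{q=0}$ in $H^{4k-2}(\Mbar_{k,1})$ is
\begin{equation}\label{difference}
\frac{(2k)!}{B_{2k}}\,\ch_{2k-1}(\EE)\sum_w c_{k,w}\,e_w^{k-1}\,\gamma|_w .
\end{equation}
On the other hand,
$$
(\Omega^s-\Omega)_{k,1}(\gamma)\big|_{q=0}=\Omega_{k,1}(s\gamma-\gamma)\big|_{q=0}
+\Bigl(\Omega_{k,1}(s\gamma)\big|_{q=\infty}-\Omega_{k,1}(s\gamma)\big|_{q=0}\Bigr).
$$
The first term is polynomial in $(a,t)$, because $s\gamma-\gamma$ is a multiple of the compact class $[\PP^1]$. By Corollary \ref{regular}(2), the second term is a $\CC$-linear combination of Taylor coefficients of positive degree. These are polynomial too, since stable maps of positive degree to $T^*\PP^1$ have proper moduli spaces.

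So for $\gamma=1$ and $\gamma=D_\alpha$, the class \eqref{difference} is a polynomial in $(a,t)$. Its degree is $2(k-1)+\deg\gamma-(2k-1)\le0$, in complex degrees. It vanishes at $t=0$, hence identically. As $1$ and $D_\alpha$ span $H$, all $c_{k,w}$ vanish, a contradiction. \qed

\section{The limit $q_i\to1$: the differential equation}\label{limit-equation}

\subsection{Analytic continuation}
The remaining assertions concern rational functions, so we may fix very general complex values of $(a,t)$. Let $U\subset\CC^r$ be the open set where $\delta\ne0$ and $M_\rho$ has simple spectrum. It contains the origin. By Lemma \ref{local}, the coefficients of $\Psi$ converge near $0$ and continue along every path in $U$. The identity \eqref{graph} persists under continuation.

Fix $I$. Let $p_I\in\CC^r$ be the point with $q_i=1$ for $i\in I$ and $q_j=0$ for $j\notin I$. We write $Z$ for the closure of $Z_P$ in $\CC^r$; the series $\Psi^P$ is an expansion on $Z$ around $p_I$. Continue $\Psi$ to a point near $p_I$ along a path in the face of Lemma \ref{face}.

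Near $p_I$ put $\xi_\alpha=\log q^{\alpha^\vee}$ for $\alpha\in R_L^+$, and let
$$\zeta=\sum_{i\in I}\xi_{\alpha_i}\partial_{\omega_i}+\partial_\mu,\qquad\mu=\sum_{j\notin I}\omega_j .$$
Since $\xi_\alpha u_\alpha\to-1$, the operator $M_\zeta$ is holomorphic at $p_I$, and
\begin{equation}\label{euler}
M_\zeta(p_I)=x_\mu+t\sum_{\alpha\in R^+_L}(1-s_\alpha).
\end{equation}
The first term acts on the spaces $H_c$ by the distinct scalars $w\mu$. The second has the eigenvalue $2t\ell$ exactly on $H^-$. So each line $H_c\cap H^-$ is an eigenline of \eqref{euler} with simple eigenvalue.

By Lemma \ref{local}, the corresponding column of $\Psi$ is holomorphic at $p_I$. We call it a \emph{sign column}, denote it by $\Psi_c$, and write $f_c=(\Psi_c(-z),1)$.

\subsection{Dunkl operators}
The rational Dunkl operators of $W_L$ act on polynomials in the $\xi_\alpha$ by
$$\calT_\lambda=z\,\partial_\lambda+t\sum_{\alpha\in R_L^+}\frac{(\lambda,\alpha^\vee)}{\xi_\alpha}\,(1-s_\alpha).$$
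We need Opdam's formula for the Dunkl norm of the discriminant \cite{Op,DJO}; see \cite{Et} for a uniform proof:
\begin{equation}\label{opdam}
\Bigl(\prod_{\alpha\in R^+_L}\calT_\alpha\Bigr)\prod_{\alpha\in R^+_L}\xi_\alpha=|W_L|\,\sfb(z),
\qquad \sfb(z)=\prod_{i\in I}\prod_{j=1}^{d_i-1}(d_it+jz).
\end{equation}

\begin{prop}\label{sign}
The series $f_c/\delta_L$ is holomorphic at $p_I$. After possibly changing the sign of $\Psi_c$, we have on $Z$
$$
\Psi_c=h_c(z)\,\chi^{-1/2}\,\iota_P\Psi^P_c,\qquad
\frac{f_c}{\delta_L}=\frac{(-1)^\ell}{\chi^{1/2}\,\sfb(-z)}\cdot\frac{f^P_c}{h_c(z)},
$$
where $h_c$ is independent of $q$, $h_c(0)=1$ and $h_c(z)h_c(-z)=1$.
\end{prop}

\begin{proof}
Let $\alpha\in R^+_L$. The residue of $M$ along $\xi_\alpha=0$ is $t(1-s_\alpha)$. By \eqref{qde}, the restriction of $\Psi_c$ to this divisor is an eigenvector of it, and the eigenvalue is the residue of $m$. Evaluating at $p_I$, we see that this residue is $2t$. Hence $\Psi_c$ takes values in $H^-$ on $Z$, and
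\begin{equation}\label{eigenvalue}
m_\lambda=-2t\sum_{\alpha\in R^+_L}(\lambda,\alpha^\vee)\,u_\alpha+\text{holomorphic}.
\end{equation}
By Theorem \ref{su}, $\Psi_c|_Z$ is the image under $\iota_P$ of a solution for $X_P$. It is therefore a constant multiple of $\iota_P\Psi_c^P$. As $\chi^{-1/2}\iota_P$ is an isometry, this gives the first formula and the properties of $h_c$.

The group $W_L$ acts near $p_I$ and fixes $Z$ pointwise. By the uniqueness in Lemma \ref{local}, it multiplies the solution $\Psi_c$ by constants. Restriction to $Z$ shows that they form the sign character. Put $\phi_\gamma=(\Psi_c,\gamma)$. Then
$$\phi_{s_\alpha\gamma}=-s_\alpha\phi_\gamma\qquad(\alpha\in R^+_L).$$
In particular $\phi_1$ is anti-invariant, hence divisible by $\delta_L$.

Pair \eqref{qde} with $\gamma$ and use \eqref{eigenvalue}. This gives
\begin{equation}\label{dunkl}
\phi_{x_\lambda\gamma}=z\,\partial_\lambda\phi_\gamma-t\sum_{\alpha\in R^+_L}(\lambda,\alpha^\vee)\,u_\alpha\,(1-s_\alpha)\phi_\gamma+\cdots,
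\end{equation}
where the dots stand for a combination of the $\phi_{w\gamma}$, $w\in W$, with holomorphic coefficients.

We claim that if $\gamma\in\Sym(\grt^*)[t]$ has degree $k\le\ell$, then $\phi_\gamma$ vanishes to order at least $\ell-k$ along $Z$. This holds for $k=0$. The first two terms of \eqref{dunkl} lower the order by at most one. The dots do not lower it, because $W$ preserves the degree of $\gamma$. The claim follows by induction.

Let $\bar\phi_\gamma$ be the term of order $\ell-k$. It is a polynomial in the $\xi_\alpha$ whose coefficients are functions on $Z$. Since $u_\alpha=-1/\xi_\alpha+O(1)$, formula \eqref{dunkl} gives $\bar\phi_{x_\lambda\gamma}=\calT_\lambda\bar\phi_\gamma$.

Take $\gamma=\prod_{\alpha\in R^+_L}D_\alpha$. The leading term of $\delta_L$ is $(-1)^\ell\prod\xi_\alpha$, so \eqref{opdam} gives
$$\phi_\gamma|_Z=(-1)^\ell\,|W_L|\,\sfb(z)\,(\phi_1/\delta_L)|_Z .$$
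We also have $\pi_P\gamma=|W_L|$, so the first formula gives
$$\phi_\gamma|_Z=|W_L|\,h_c(z)\,\chi^{-1/2}\,(\Psi^P_c,1).$$
Equate the two expressions and replace $z$ by $-z$.
\end{proof}

\section{The limit $q_i\to1$: Gromov--Witten classes}\label{limit-classes}

\subsection{Proof of Theorem \ref{main}(1) and (3)}
Take $I=\{i\}$. Then \eqref{euler} has simple spectrum, so all columns of $\Psi$ are holomorphic at $p_I$.

For a sign column, $f_c$ is $1-q_i$ times an invertible series, by Proposition \ref{sign}. Consider any other column at $q=p_I$, $z=0$. It is a unit vector spanning the $s_i$-invariants of some $H_c$. So it is proportional to the projection of $1$ to $H_c$, and its series $f_w$ is invertible.

Expand \eqref{graph} as a sum over graphs whose vertices are labelled by columns. A vertex of genus $g'$ and valence $n'$ labelled by a sign column has a pole of order $2g'-2+n'$ along $q_i=1$. All other factors are holomorphic. Hence $\Omega_{g,n}$ has a pole of order at most $N$.

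Only graphs with sign columns at all vertices can reach order $N$. Their leg factors $(\Psi_c(-\psi),\gamma)$ vanish on $q_i=1$ when $s_i\gamma=\gamma$. We record this:
\begin{equation}\label{vanishing}
\delta^N\Omega_{g,n}(\gamma_1,\dots,\gamma_n)\big|_{q_i=1}=0\quad\text{if }s_i\gamma_k=\gamma_k\text{ for some }k .
\end{equation}

By Weyl symmetry the bound holds along every root subtorus. With Corollary \ref{regular}, this shows that $\delta^N\Omega_{g,n}$ is a polynomial. Let $\rho^\vee$ be the half-sum of the positive coroots. The function $q^{-\rho^\vee}\delta$ is anti-invariant. So the exponents of $q^{-N\rho^\vee}\delta^N\Omega_{g,n}$ form a $W$-stable set. They lie in $-N\rho^\vee$ plus the positive cone, hence in the convex hull of the orbit of $N\rho^\vee$. By the Weyl denominator formula, this hull is the Newton polytope of $q^{-N\rho^\vee}\delta^N$. This proves (1).

For (3), the $H^0(\Mbar_{g,n})$-component of \eqref{graph} is
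$$\sum_wf_w(0)^{-N}\prod_k(\Psi_w(0),\gamma_k).$$
If $n\ge1$, take all $\gamma_k$ equal to the value of one sign column at $q=p_I$, $z=0$. Only that column contributes to the coefficient of $(1-q_i)^{-N}$ at $p_I$, so the coefficient is nonzero.

If $n=0$, Proposition \ref{sign} shows that the coefficient is a nonzero multiple of $\sum_ce(T_cX_P)^{g-1}$. This polynomial is nonzero, since for $t=0$ and real regular $a$ all its terms have the same sign. \qed

\subsection{Splitting off the sign columns}
Let $I$ be arbitrary. We now know that the rescaled CohFT $F_{g,n}=\delta_L^N\Omega_{g,n}$ is holomorphic at $p_I$.

The sign columns are holomorphic at $p_I$ and orthonormal for the form $(v(-z),v'(z))$. By the Gram--Schmidt process, complete them to a symplectic matrix $Y(z)$ holomorphic at $p_I$. The other columns of $\Psi$ are orthogonal to the sign columns, so $Y^{-1}\Psi$ is block diagonal, with the identity as its first block. By \eqref{graph},
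$$Y^{-1}\cdot F=\bigoplus_c\Theta(f_c/\delta_L)\ \oplus\ F'$$
for some CohFT $F'$. The left side is holomorphic at $p_I$, hence so is $F'$.

On $Z$ the sign columns span $H^-[[z]]$, and the other columns of $Y$ span its orthogonal complement. So $F|_Z$ is the direct sum of a CohFT on $(H^-)^\perp$ and the CohFT
$$(\Psi_c)_c\cdot\bigoplus_c\Theta(f_c/\delta_L)$$
on $H^-$. By \eqref{vanishing} and \eqref{kernel}, the first summand vanishes for $n\ge1$.

Suppose that all $h_c$ are equal to one series $h$; this is automatic for $P=G$. Then Proposition \ref{sign} and \eqref{scalar} give, for $n\ge1$,
\begin{multline}\label{almost}
F_{g,n}(\gamma_1,\dots,\gamma_n)\big|_Z\\
=(-1)^{\ell n}\chi^{g-1}\,\Hdg(h)\,\Theta\Bigl(\frac1{\sfb(-z)}\Bigr)\,
\Omega^P_{g,n}(\pi_P\gamma_1,\dots,\pi_P\gamma_n).
\end{multline}
Here the vertices contribute the constant $((-1)^\ell\chi^{1/2})^N$ and the legs contribute $\chi^{-n/2}$.

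\subsection{The constant of integration}

\begin{lem}\label{constant}
For every $c$ we have $h_c=\prod_{i\in I}\Gamma_{d_it}/\Gamma_t$.
\end{lem}

\begin{proof}
The series $h_c$ can be read off at $p_I$. The scalar factor in Lemma \ref{face} is the one that appears in $\Psi^P_c$ at $q=0$. So $h_c$ is the corresponding series for the group $[L,L]$, and we may assume $P=G$. Then $\ell=\dim\calB$, $Z=\{1\}$, and the only sign column takes the value $h(z)\chi^{-1/2}[\calB]$ at $q=1$.

\emph{The series $h$ depends neither on $a$ nor on the path of continuation.} The class $[\calB]$ has compact support. So the $H^{2j}(\Mbar_{g,1})$-component of $\Omega_{g,1}([\calB])$ is a homogeneous polynomial in $(a,t)$, and its degree is $N\ell-j$. By Corollary \ref{regular}(1), its $t^k$-coefficient has order at least $-k-j$ at $q=1$, whereas $\delta^N$ has order $N\ell$. Only $k=N\ell-j$ survives at $q=1$.

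So the left side of \eqref{almost}, with the single insertion $[\calB]$, is independent of $a$ and of the path. The same is then true of $\Hdg(h)$ on every $\Mbar_{g,1}$. These classes determine $h$, because $\ch_{2g-1}(\EE)\neq0$.

\emph{Evaluation at $a_0=-t\rho^\vee$.} Use restrictions to the fixed points as coordinates on $H$. Since $a_0$ is regular, the $M_\lambda$ are holomorphic in $a$ near $a_0$. The tangent weights at the fixed point $w=1$ become $-t\hgt\alpha$ and $t(\hgt\alpha+1)$, which are nonzero. So the initial value of $\Psi_1$ is also holomorphic near $a_0$.

We have $[\calB]|_w=\prod_{\alpha\in R_+}(t-w\alpha)$. If $w\ne1$, some $w\alpha$ is the negative of a simple root, and this product vanishes at $a_0$. Thus at $a_0$ the class $[\calB]$ is proportional to $\epsilon_1$. It is then an eigenvector of all $x_\lambda$ and all $s_\alpha$, hence of $M_\lambda$ for every $q$. Therefore
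$$\Psi_1=\epsilon_1\prod_{\alpha\in R_+}\frac{\Gamma_{t(\hgt\alpha+1)}}{\Gamma_{t\hgt\alpha}}\qquad\text{for }a=a_0\text{ and all }q .$$

Choose a path from $0$ to $1$ which, apart from its endpoint, lies in the set $U$ for the parameter $a_0$. By Lemma \ref{local}, for $a$ near $a_0$ the continuation of $\Psi_1$ along this path is the sign column, and its value at $q=1$ is holomorphic in $a$. Letting $a\to a_0$, we find that $h$ is the product displayed above.

By Kostant's theorem \cite{Ko}, the heights of the positive roots form the union of the sequences $1,\dots,d_i-1$. The product telescopes to $\prod_i\Gamma_{d_it}/\Gamma_t$.
\end{proof}

\subsection{Proof of Theorem \ref{comparison}}
By Lemma \ref{constant}, formula \eqref{almost} holds for every $P$. From \eqref{gamma} and $\prod d_i=|W_L|$ we get
\begin{equation}\label{hodgepart}
\chi^{g-1}\Hdg(h)=(-1)^{\ell(g-1)}\prod_{i\in I}\frac{e_{d_it}(\VV_1)}{e_t(\VV_1)} .
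\end{equation}

Let $\varpi$ be the universal curve over $\Mbar_{g,n}$, and let $y$ be the first Chern class of its relative log canonical bundle. That bundle is trivial along the markings and, up to torsion, along the nodes. So the Grothendieck--Riemann--Roch theorem gives
$$
\ch\VV_d-\ch\VV_1=\varpi_*\Bigl((e^{dy}-e^y)\,\frac{y}{e^y-1}\Bigr)=\sum_{m\ge0}\frac{\kappa_m}{m!}\sum_{j=1}^{d-1}j^m,\qquad\kappa_0=N .
$$
Since $e_\nu(\VV)=\nu^{\operatorname{rk}\VV}\exp\bigl(-\sum_{m\ge1}(m-1)!\,\nu^{-m}\ch_m\VV\bigr)$, this means
$$\frac{e_\nu(\VV_d)}{e_\nu(\VV_1)}=\prod_{j=1}^{d-1}\Theta\Bigl(\frac1{\nu-jz}\Bigr).$$
Taking $d=d_i$ and $\nu=d_it$, we obtain
\begin{equation}\label{kappapart}
\Theta\Bigl(\frac1{\sfb(-z)}\Bigr)=\prod_{i\in I}\frac{e_{d_it}(\VV_{d_i})}{e_{d_it}(\VV_1)} .
\end{equation}
By \eqref{hodgepart} and \eqref{kappapart}, the factor in front of $\Omega^P_{g,n}$ in \eqref{almost} is $\sfh^L_{g,n}$. Multiplying \eqref{almost} by $\delta_P^N$ gives the theorem. \qed

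\end{document}
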